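# A short proof of Γ-convergence for the double phase image restoration functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harjulehto and Hästö proved that the $BV$ double phase functional is the Γ-limit of its natural regularizations. We give a short, elementary proof of both of their theorems at once. The inequality $\|G\|_2^2\le\|G\|_1\|G\|_\infty$ replaces all maximal function estimates. The proof also removes their boundary hypothesis on the weight and their boundedness hypothesis on the function. One further step settles the borderline Hölder exponent $1/2$, which they left open and which is optimal.

## 1. Statement and background

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain, let $f\in L^2(\Omega)$, and let $a:\overline\Omega\to[0,\infty)$ be continuous. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and put $U=\{x\in\Omega:a(x)>0\}$. For $u\in BV(\Omega)$, the density of the absolutely continuous part of the measure $Du$ is denoted by $\nabla u$.

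As in [HH], the energy space $Y=BV^{1,2}_a(\Omega)$ consists of those $u\in BV(\Omega)\cap L^2(\Omega)$ for which $Du$ is absolutely continuous on $U$ and $a\nabla u\in L^2$. Thus, as measures on $\Omega$,
$$a\,|Du|=a|\nabla u|\,dx\qquad(u\in Y).\tag{1}$$
Define
$$\mathcal I(u)=|Du|(\Omega)+\|a\nabla u\|_2^2+\|u-f\|_2^2\qquad(u\in Y),$$
$$\mathcal I_\varepsilon(u)=\int_\Omega|\nabla u|^{1+\varepsilon}+(\varepsilon+a^2)|\nabla u|^2+|u-f|^2\,dx\qquad(u\in W^{1,2}(\Omega)),$$
and set both functionals equal to $+\infty$ elsewhere in $L^1(\Omega)$.

**Theorem.** *Let $\Omega$ be a bounded Lipschitz domain and let $0\le a\in C^{0,\alpha}(\overline\Omega)$ with $\frac12\le\alpha\le1$. Let $\varepsilon_i\to0^+$ and $u\in L^1(\Omega)$.*

*(a) If $u_i\to u$ in $L^1(\Omega)$, then $\mathcal I(u)\le\liminf_i\mathcal I_{\varepsilon_i}(u_i)$.*

*(b) There are $u_i\in C^\infty(\overline\Omega)$ with $u_i\to u$ in $L^1(\Omega)$ and $\limsup_i\mathcal I_{\varepsilon_i}(u_i)\le\mathcal I(u)$.*

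*Hence $\mathcal I_\varepsilon$ Γ-converges to $\mathcal I$ in the $L^1$ topology on every set $X$ with $C^\infty(\overline\Omega)\subset X\subset L^1(\Omega)$.*

### Previous results

Harjulehto and Hästö assume that $a>0$ holds $\mathcal H^{n-1}$-a.e. on $\partial\Omega$. They prove Γ-convergence in two cases, both contained in the theorem above:

- $\Omega$ is a rectangular cuboid, $\alpha=1$ and $X=Y$ [HH, Theorem 4.1];
- $\Omega$ is a Lipschitz domain, $\alpha>\frac12$ and $X=Y\cap L^\infty(\Omega)$ [HH, Theorem 4.2].

They pose the case $\alpha=\frac12$ as a problem [HH, Remark 3.6].

Their proof extends $u$ and $a$ across the boundary, mollifies, and finds an $L^2$ majorant for the weighted gradients by a case distinction. The first theorem uses the Hardy–Littlewood maximal theorem. The second also needs a new integrability theorem for a capped fractional maximal function, proved by dyadic decomposition, and a decay estimate for $Du(B(x,r))$. The decomposition of $Du$ into absolutely continuous, jump and Cantor parts is used to exclude mass on $\partial\Omega$.

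I know of no other proof of these two theorems. The paper [EHH1] quotes them. The duality theory of [EHH2] treats general integrands under strengthened forms of a condition called (A1). For $t+a(x)^2t^2$, that condition forces $a(x)\le C|x-y|^{n/2}$ whenever $a(y)=0$, so it does not cover the range of weights above.

For Sobolev functions, the corresponding approximation problem is well understood; see [ELM, BCM, BGS, BCDM] and, most recently, [HO]. Those arguments bound the energy density of the mollified function by a multiple of the mollified energy density. They conclude by dominated convergence or uniform integrability, a step that is unavailable when $Du$ has a singular part.

I borrow two ideas from that literature. One is to compare the weight with its minimum over the support of the mollifier [ELM]. The other is to truncate first, so that the mollified gradient is $O(1/\delta)$ [BGS]. Shifting mollifiers into a Lipschitz domain is classical [EG, §4.2].

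### What is new

We estimate the *norm* of the weighted gradient, with constant one on the main term, and never look for a majorant. For bounded $u$ and an inward mollification $u_\delta$, a two-line computation gives
$$\|a\nabla u_\delta\|_2\le\|a\nabla u\|_2+C\delta^{\alpha-1/2}+o(1).$$
This replaces Lemma 3.1, Proposition 3.4 and Lemma 3.5 of [HH]. The proof needs no maximal function, case distinction, reflection or flattening of the boundary, or fine structure of $BV$ functions.

Besides basic properties of convolutions and weak compactness in $L^2$, we use two textbook facts [AFP, EG]:

- The total variation is lower semicontinuous in $L^1$.
- Truncation does not increase the total variation. It also preserves $W^{1,1}$, where it does not increase $|\nabla u|$ pointwise a.e.

Sections 2 and 3 give the complete proof for $\alpha>\frac12$, and hence of both theorems of [HH], without their additional hypotheses. Section 4 adds the endpoint and shows that it is sharp.

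## 2. The lower bound

**Lemma 1.** *Suppose that $u_i\to u$ in $L^1(\Omega)$ and $\sup_i\mathcal I(u_i)<\infty$. Then $u\in Y$, $a\nabla u_i\rightharpoonup a\nabla u$ weakly in $L^2$, and $\mathcal I(u)\le\liminf_i\mathcal I(u_i)$.*

*Proof.* The total variation and, by Fatou's lemma, the term $\|u-f\|_2^2$ are lower semicontinuous in $L^1$. In particular $u\in BV(\Omega)\cap L^2(\Omega)$.

The sequence $a\nabla u_i$ is bounded in $L^2$. Let $g$ be the weak limit of any weakly convergent subsequence. Then $g=0$ a.e. outside $U$. For $\varphi\in C_c^\infty(U;\mathbb R^n)$ the field $\varphi/a$ is bounded, so along this subsequence
$$-\int_Uu\operatorname{div}\varphi\,dx=\lim_i\int_Ua\nabla u_i\cdot\frac\varphi a\,dx=\int_U\frac ga\cdot\varphi\,dx.$$
Thus $Du=(g/a)\,dx$ on $U$, which means that $u\in Y$ and $g=a\nabla u$. The whole sequence therefore converges weakly to $a\nabla u$, and $\|a\nabla u\|_2\le\liminf_i\|a\nabla u_i\|_2$. ∎

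*Proof of (a).* Young's inequality gives $t\le t^{1+\varepsilon}+\varepsilon$ for $t\ge0$, so $\mathcal I\le\mathcal I_\varepsilon+\varepsilon|\Omega|$. By Lemma 1, $\mathcal I$ is lower semicontinuous on $L^1(\Omega)$, and (a) follows. ∎

## 3. The upper bound

**Lemma 2.** *Under the hypotheses of the theorem, for every $u\in Y$ there are $v_k\in C^\infty(\overline\Omega)$ with $v_k\to u$ in $L^2(\Omega)$ and $\limsup_k\mathcal I(v_k)\le\mathcal I(u)$.*

*Proof for $\alpha>\frac12$.* The truncations $\max\{-M,\min\{u,M\}\}$ belong to $Y$ and tend to $u$ in $L^2$ as $M\to\infty$. Truncation does not increase the first two terms of $\mathcal I$. By a diagonal argument, we may therefore assume that $u$ is bounded. Below, $C$ denotes constants independent of $\delta$.

**Step 1: mollify inwards.** There are finitely many balls $B_j$ covering $\overline\Omega$ and vectors $\xi_j$ such that, for all small $\delta>0$,
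$$\overline B(x+\delta\xi_j,\delta)\subset\Omega\qquad\text{for all }x\in B_j\cap\Omega.\tag{2}$$
Indeed, near an interior point take $\xi=0$. Near a boundary point, $\Omega$ is given in suitable orthonormal coordinates by $x_n>\gamma(x')$ with $\gamma$ Lipschitz, and we take $\xi=(1+\operatorname{Lip}\gamma)e_n$. Compactness gives a finite cover.

Choose $0\le\psi_j\in C_c^\infty(B_j)$ with $\sum_j\psi_j=1$ on $\Omega$. Let $\eta$ be the standard mollifier on the unit ball, and put $\eta^j_\delta(z)=\delta^{-n}\eta(\xi_j+z/\delta)$. For an integrable function or finite measure $\mu$ on $\Omega$, taken to be zero outside $\Omega$, set
$$T_\delta\mu=\sum_j\psi_j\,(\eta^j_\delta*\mu)\in C^\infty(\overline\Omega).$$
Each $\eta_\delta^j$ is an approximate identity supported in $\{|z|\le C\delta\}$. Hence $T_\delta g\to g$ in $L^2(\Omega)$ for every $g\in L^2(\Omega)$. Moreover, $\psi_j(x)\le\psi_j(y)+C\delta$ whenever $\eta^j_\delta(x-y)\ne0$. By Fubini's theorem,
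$$\|T_\delta\mu\|_1\le(1+C\delta)\,\mu(\Omega)\qquad\text{for }\mu\ge0.\tag{3}$$

Let $u_\delta=T_\delta u$, so that $u_\delta\to u$ in $L^2$. In $\Omega$ we have $\nabla u_\delta=G_\delta+R_\delta$, where
$$G_\delta=\sum_j\psi_j\,(\nabla\eta^j_\delta*u),\qquad R_\delta=\sum_j(\eta^j_\delta*u)\nabla\psi_j.$$
The remainder $R_\delta$ tends to $u\sum_j\nabla\psi_j=0$ in $L^2(\Omega)$.

By (2), $\eta^j_\delta(x-\cdot)\in C_c^\infty(\Omega)$ for $x\in B_j\cap\Omega$. The definition of $Du$ therefore gives $G_\delta=T_\delta(Du)$ in $\Omega$. The two expressions for $G_\delta$, together with (3), yield
$$\|G_\delta\|_1\le(1+C\delta)\,|Du|(\Omega),\qquad\|G_\delta\|_\infty\le\frac{C\|u\|_\infty}\delta.\tag{4}$$
In particular,
$$\limsup_{\delta\to0}\|\nabla u_\delta\|_1\le|Du|(\Omega).\tag{5}$$

**Step 2: the weighted term.** By Hölder continuity and $a\ge0$, there is a constant $K$ such that $(a(x)-K\delta^\alpha)_+\le a(y)$ whenever $x,y\in\Omega$ and $\eta^j_\delta(x-y)\ne0$. Using $|G_\delta|\le T_\delta|Du|$ and (1), we obtain
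$$(a-K\delta^\alpha)_+\,|G_\delta|\le T_\delta(a|Du|)=T_\delta(a|\nabla u|)\qquad\text{in }\Omega.$$
Since $a\le(a-K\delta^\alpha)_++K\delta^\alpha$, it follows that
$$\|aG_\delta\|_2\le\|T_\delta(a|\nabla u|)\|_2+K\delta^\alpha\,\|G_\delta\|_1^{1/2}\|G_\delta\|_\infty^{1/2}.$$
The first term on the right tends to $\|a\nabla u\|_2$. By (4), the second is at most $C\delta^{\alpha-1/2}$. As $\|aR_\delta\|_2\to0$, we conclude that
$$\|a\nabla u_\delta\|_2\le\|a\nabla u\|_2+C\delta^{\alpha-1/2}+o(1).\tag{6}$$

For $\alpha>\frac12$, the estimates (5) and (6) and the convergence $u_\delta\to u$ in $L^2$ give $\limsup_{\delta\to0}\mathcal I(u_\delta)\le\mathcal I(u)$. Take $v_k=u_{1/k}$. ∎

*Proof of (b).* If $\mathcal I(u)=\infty$, any sequence in $C^\infty(\overline\Omega)$ tending to $u$ in $L^1$ will do. Otherwise take $v_k$ from Lemma 2. Each $\nabla v_k$ is bounded, so $\mathcal I_\varepsilon(v_k)\to\mathcal I(v_k)$ as $\varepsilon\to0$. Choose $i_1<i_2<\cdots$ such that
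$$\mathcal I_{\varepsilon_i}(v_k)\le\mathcal I(v_k)+\tfrac1k\qquad\text{for }i\ge i_k,$$
and put $u_i=v_k$ for $i_k\le i<i_{k+1}$. ∎

**Remark.** We used only two properties of $\mathcal I_\varepsilon$: the inequality $\mathcal I\le\mathcal I_\varepsilon+\varepsilon|\Omega|$, and the pointwise convergence $\mathcal I_\varepsilon\to\mathcal I$ on $C^\infty(\overline\Omega)$. Both remain true for the functionals on $W^{1,1}(\Omega)$ in which $\varepsilon$ appears only in the exponent, only in the weight, or not at all. So the theorem also covers the two separate regularizations in the introduction of [HH] and the relaxation result [HH, Corollary 4.3].

## 4. The endpoint

*Proof of Lemma 2 for $\alpha=\frac12$.* The argument up to (6) is unchanged. Now (5) and (6) show that $\mathcal I(u_\delta)$ stays bounded as $\delta\to0$. By Lemma 1, $a\nabla u_{1/m}\rightharpoonup a\nabla u$ in $L^2$.

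Mazur's lemma states that the weak limit of a sequence in a normed space is a strong limit of convex combinations of its terms. Applied to the tails of our sequence, it gives finite convex combinations $v_k$ of $\{u_{1/m}:m\ge k\}$ with $a\nabla v_k\to a\nabla u$ strongly in $L^2$. By the triangle inequality and (5), we still have $v_k\to u$ in $L^2$ and $\limsup_k\|\nabla v_k\|_1\le|Du|(\Omega)$. Hence $\limsup_k\mathcal I(v_k)\le\mathcal I(u)$. ∎

Part (b) follows as before, and the theorem is proved in full.

**The exponent $\frac12$ is optimal.** Let $0<\alpha<\frac12$, $\Omega=(-1,1)^n$, $a(x)=|x_1|^\alpha$ and $u(x)=\operatorname{sign}x_1$. Then $u\in Y\cap L^\infty(\Omega)$, and $a>0$ holds $\mathcal H^{n-1}$-a.e. on $\partial\Omega$.

Suppose that $u_i\to u$ in $L^1$ with $\sup_i\mathcal I_{\varepsilon_i}(u_i)<\infty$. On $S_r=\Omega\cap\{|x_1|<r\}$, lower semicontinuity and the Cauchy–Schwarz inequality give
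$$2^n=|Du|(S_r)\le\liminf_i\int_{S_r}|\nabla u_i|\,dx\le\|1/a\|_{L^2(S_r)}\,\sup_i\|a\nabla u_i\|_2\le Cr^{1/2-\alpha}.$$
This is false for small $r$. Thus $\mathcal I(u)<\infty$, but $u$ has no recovery sequence.
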